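\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bb}{\mathbb}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}
\title[Narrow systems at $\aleph_{\omega+1}$]{Narrow systems at $\aleph_{\omega+1}$ from a supercompact and a weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
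The narrow system property at a regular cardinal $\lambda$ says that all narrow systems of height $\lambda$ have cofinal branches. Starting with infinitely many supercompact cardinals, Lambie-Hanson showed that it can hold at $\aleph_{\omega+1}$ together with $\square_{\aleph_\omega,<\aleph_\omega}$. We obtain it, together with the stronger principle $\square_{\aleph_\omega,\omega}$, from one supercompact cardinal and one weakly compact cardinal above it. The weakly compact cardinal becomes $\aleph_{\omega+1}$ by a Prikry-type forcing that is built as an inverse limit of complete Boolean algebras.
\end{abstract}
\maketitle

\section{Introduction}

Compactness at the successor of a singular cardinal is usually obtained by starting with a singular limit of large cardinals. This is how Magidor and Shelah \cite{ms}, Sinapova \cite{sinapova}, and Neeman \cite{neeman} obtain the tree property at $\aleph_{\omega+1}$. Their proofs find cofinal branches through narrow systems, and Lambie-Hanson \cite{lh} isolates this step as the narrow system property, $NSP$. He proves that, given infinitely many supercompact cardinals, $NSP(\aleph_{\omega+1})$ can be forced to hold together with $\square_{\aleph_\omega,<\aleph_\omega}$ \cite[Theorem 5.3]{lh}, whereas $\square_{\aleph_\omega}$ refutes it. From a proper class of supercompact cardinals he obtains $NSP$ everywhere, and in \cite{lhrev} he extends this to systems indexed by directed sets. Some consequences of $NSP(\mu^+)$, for singular $\mu$, are compatible with $\square_{\mu,2}$ by work of Shani and Lambie-Hanson (see \cite{lhtrees}).

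As far as we know, all earlier models of $NSP$ at the successor of a singular cardinal, with or without a square, start from infinitely many cardinals with a high degree of strong compactness. Here we show that \emph{one supercompact cardinal with a weakly compact cardinal above it suffices to force $NSP(\aleph_{\omega+1})$ together with $\square_{\aleph_\omega,\omega}$} (Theorem \ref{main}). This weakens the hypothesis and strengthens the conclusion of \cite[Theorem 5.3]{lh}. Two supercompact cardinals already prove the consistency of our hypothesis.

For stationary reflection, Hayut and Unger \cite{hu} remove the need for infinitely many supercompact cardinals by using Prikry forcing. That route is blocked for $NSP$. If a regular cardinal $\rho>\omega$ is given countable cofinality while $\rho^+$ remains a regular cardinal above $\aleph_1$, then Todor\v{c}evi\'{c}'s subadditive function $[\rho^+]^2\to\rho$ yields a narrow system with no cofinal branch (compare \cite{lhr}). We therefore turn a weakly compact cardinal $\lambda$ into $\aleph_{\omega+1}$. Forcings that make an inaccessible cardinal the successor of a singular cardinal are due to Magidor (see \cite{golshani}) and Merimovich \cite{merimovich}. Ours is $\lambda$-c.c., and is built from ultrafilters that can be conditioned on any initial segment of the generic object. This feature allows the weak compactness of $\lambda$ to carry a branch from each stage of the Prikry-type forcing to the next. The construction owes much to the Bukovsk\'{y}--Dehornoy analysis of Prikry extensions, as developed in \cite{fh,hayut,hu}. The collapses follow Magidor's method of interleaving, with guiding generics in the manner of Woodin.

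Sections \ref{systemSect} and \ref{prelimSect} contain the background on systems and on Boolean algebras. Section \ref{prepSect} prepares the two large cardinals, and Section \ref{ultraSect} constructs the ultrafilters. In Section \ref{presSect} we prove the lemmas about branches, and in Section \ref{mainSect} we prove the main theorem. We close with some questions.

For a club $C$ in $\gamma$, $\acc(C)$ is the set of limit points of $C$ below $\gamma$, where $\xi>0$ is a limit point of a set $x$ if $\sup(x\cap\xi)=\xi$. The terms $\kappa$-closed, $\kappa$-directed closed, and $\kappa$-complete refer to families of size less than $\kappa$. Directed sets are nonempty and downward directed. We identify the conditions of a poset $\bb{P}$ with their images in the completion $\ro(\bb{P})$, and $\bv{\varphi}$ is the Boolean value of $\varphi$. For standard facts about lifting embeddings, see \cite{cummings}.

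\section{Narrow systems and squares}\label{systemSect}

\begin{definition}
Let $\lambda$ be regular and $\omega\le\theta<\lambda$. The \emph{level} of $(\alpha,\xi)\in\lambda\times\theta$ is $\alpha$. A \emph{system on $\lambda\times\theta$} is a transitive relation $R$ on this set such that:
\begin{enumerate}
\item if $x\mathrel{R}y$, then $x$ has smaller level than $y$;
\item if $x\mathrel{R}z$ and $y\mathrel{R}z$, then $x$ and $y$ are \emph{comparable}, that is, $x=y$, $x\mathrel{R}y$, or $y\mathrel{R}x$;
\item for all $\alpha<\beta<\lambda$, there are $\xi,\zeta<\theta$ with $(\alpha,\xi)\mathrel{R}(\beta,\zeta)$.
\end{enumerate}
A \emph{branch} is a set of pairwise comparable points. A subset of $\lambda\times\theta$ is \emph{cofinal} if it meets unboundedly many levels. A \emph{full set of branches} is a sequence $\langle b_\xi\mid\xi<\theta\rangle$ of branches whose union meets every level.
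\end{definition}

$NSP(\lambda)$ says that every system on $\lambda\times\theta$ with $\theta^+<\lambda$ has a cofinal branch. The original definition allows several relations and levels of different sizes. It is equivalent to this one by \cite[Section 2]{lh}.

\begin{remark}\label{branchrem}
The downward closure of a branch is a branch. A downward closed cofinal branch is not properly contained in any branch. Two downward closed branches with cofinal intersection are equal.
\end{remark}

The principle $\square_{\mu,\omega}$ asserts the existence of nonempty countable sets $\mathcal{S}_\gamma$, for limit $\gamma<\mu^+$, such that each $C\in\mathcal{S}_\gamma$ is a club in $\gamma$ of order type at most $\mu$, and $C\cap\xi\in\mathcal{S}_\xi$ for all $\xi\in\acc(C)$.

\section{Forcing preliminaries}\label{prelimSect}

We use Easton's lemma in the following form: if $\rho$ is regular, $\bb{Q}$ adds no sequences of ordinals of length $<\rho$, and $\bb{P}$ is $\rho$-c.c.\ in $V^{\bb{Q}}$, then all such sequences in $V^{\bb{P}\times\bb{Q}}$ lie in $V^{\bb{P}}$.

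Let $\kappa$ be inaccessible. We call a complete Boolean algebra \emph{$\kappa$-mild} if it adds no bounded subsets of $\kappa$. Note that, if $A$ is a complete subalgebra of both the domain and the target of a homomorphism $h$, and $a\le h(a)$ for a dense set of $a\in A$, then this inequality holds for all $a\in A$. Taking complements, we see that $h$ fixes $A$ pointwise.

\begin{lemma}\label{limit}
Let $\langle A_\alpha,\pi_{\beta\alpha}\mid\alpha\le\beta<\gamma\rangle$ be an inverse system of complete Boolean algebras and $\kappa$-complete homomorphisms $\pi_{\beta\alpha}:A_\beta\to A_\alpha$. Let $L$ be its inverse limit, the algebra of all $p\in\prod_\alpha A_\alpha$ with $\pi_{\beta\alpha}(p(\beta))=p(\alpha)$ for $\alpha\le\beta$.
\begin{enumerate}
\item $L$ is complete, and the maps $p\mapsto p(\alpha)$ are $\kappa$-complete.
\item If every $A_\alpha$ is $\kappa$-mild, then so is $L$.
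\item Suppose that, on a final segment of the system, $A$ is a complete subalgebra of each algebra and is fixed pointwise by each map. Then $A$ is a complete subalgebra of $L$, when $a\in A$ is identified with the element of $L$ that is eventually equal to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinatewise meet of fewer than $\kappa$ elements of $L$ lies in $L$, so the coordinate maps are $\kappa$-complete. Given $X\subseteq L$, let $Y$ be the set of $s\in\prod_\alpha A_\alpha$ that lie below every upper bound of $X$ in $L$ and satisfy $s(\alpha)\le\pi_{\beta\alpha}(s(\beta))$ for $\alpha\le\beta$. Then $X\subseteq Y$, and the coordinatewise supremum $s$ of $Y$ belongs to $Y$. Put $s^*(\alpha)=\bigvee_{\beta\ge\alpha}\pi_{\beta\alpha}(s(\beta))$. The terms of this join increase with $\beta$, so $s^*\in Y$. Thus $s^*=s$, which means that $s\in L$. It follows that $s$ is the supremum of $X$ in $L$.

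For (2), let $p\ne0$, and let $\langle a_\xi\mid\xi<\theta\rangle$ be a sequence from $L$ with $\theta<\kappa$. Take $\alpha$ with $p(\alpha)\neq0$. As $A_\alpha$ is $\kappa$-mild, there are $a'_\xi\in\{a_\xi,\neg a_\xi\}$ with $p(\alpha)\wedge\bigwedge_\xi a'_\xi(\alpha)\ne0$. Then $p\wedge\bigwedge_\xi a'_\xi\ne0$. Clause (3) holds because the order of $L$ is determined by any final segment of the coordinates.
\end{proof}

Suppose that $\sigma:A\to A'$ is a $\kappa$-complete homomorphism of complete Boolean algebras and $\dot X$ is an $A$-name for a subset of a ground model set. Let $\sigma(\dot X)$ be the $A'$-name with $\bv{x\in\sigma(\dot X)}=\sigma\bv{x\in\dot X}$. If $\theta<\kappa$ and $\dot R$ is a name for a system on $\lambda\times\theta$, then so is $\sigma(\dot R)$, and $\sigma$ sends names for branches of $\dot R$ to names for branches of $\sigma(\dot R)$.

\begin{lemma}\label{cofinal}
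If, in addition, $A$ is $\lambda$-c.c.\ and $\dot X$ is a name for a subset of $\lambda\times\theta$, then $\bv{\sigma(\dot X)\text{ is cofinal}}\le\sigma\bv{\dot X\text{ is cofinal}}$.
\end{lemma}

\begin{proof}
By the chain condition, $\bv{x\in\dot X}\le\bv{\dot X\text{ is cofinal}}$ for all $x$ of sufficiently high level. Apply $\sigma$ and take the join over these $x$.
\end{proof}

Finally, we need Gitik's Easton support iteration. A forcing $(\bb{Q},\le)$ with a suborder $\le^*$ is of \emph{Prikry type} if, for each sentence, every condition has a $\le^*$-extension deciding it. It is \emph{weakly $\alpha$-closed} if $\le^*$ is $\alpha$-closed.

\begin{fact}[{Gitik \cite{gitik}; see also \cite[Section 6.3]{gitikhb} and \cite{gs}}]\label{gitikfact}
Let $\langle\bb{P}_\alpha,\dot{\bb{Q}}_\alpha\rangle$ be an Easton support iteration of Prikry-type forcings. Suppose that each nontrivial stage $\alpha$ is inaccessible, that $\bb{P}_\beta\in V_\alpha$ for $\beta<\alpha$, and that $\dot{\bb{Q}}_\alpha$ is forced to be weakly $\alpha$-closed.
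\begin{enumerate}
\item If $\alpha$ is the first nontrivial stage above $\beta$, then the rest of the iteration adds no bounded subsets of $\alpha$ to $V^{\bb{P}_\beta*\dot{\bb{Q}}_\beta}$.
\item If $\gamma$ is Mahlo and $\bb{P}_\beta\in V_\gamma$ for $\beta<\gamma$, then $\bb{P}_\gamma$ is the direct limit of the earlier stages and is $\gamma$-c.c.
\end{enumerate}
\end{fact}

\section{Preparing the ground model}\label{prepSect}

Supercompactness will be used only through the following principle, which is a $\kappa$-complete relative of Sikorski's extension theorem.

\begin{definition}
$\Ext(\kappa)$ says that $\kappa$ is inaccessible and the following holds. Suppose that $L$ and $D$ are $\kappa$-mild, $I$ is a preorder, and $a_i\in L$ and $d_i\in D$ for $i\in I$. Suppose also that:
\begin{enumerate}
\item[(a)] $L$ forces that $\{i\mid a_i\in\dot G\}$ is directed;
\item[(b)] $\bigwedge_{i\in J}d_i\ne0$ for every directed $J\subseteq I$ of size less than $\kappa$.
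\end{enumerate}
Then there is a $\kappa$-complete homomorphism $h:D\to L$ with $a_i\le h(d_i)$ for all $i$.
\end{definition}

We force it by a Laver preparation of the kind used by Gitik and Shelah \cite{gs}.

\begin{proposition}\label{extcon}
If $\kappa$ is supercompact, then a poset of size $\kappa$ forces $\Ext(\kappa)$.
\end{proposition}

\begin{proof}
Say that a complete Boolean algebra is \emph{$\alpha$-rich} if each of its nonzero elements lies in an $\alpha$-complete ultrafilter. Such an algebra is forcing equivalent to the set of pairs $(a,U)$, where $U$ is an $\alpha$-complete ultrafilter and $a\in U$, preordered by the first coordinate. This forcing is of Prikry type and weakly $\alpha$-closed if we take $\le^*$ to be extension with $U$ unchanged.

Fix a Laver function $\ell$. Let $\bb{P}_\kappa$ be the iteration that forces in this way with $\dot L$ at stage $\alpha$ whenever $\alpha$ is inaccessible, $\ell``\alpha\subseteq V_\alpha$, and $\ell(\alpha)$ is a pair $(\dot L,\chi)$ with $\dot L$ a $\bb{P}_\alpha$-name for an $\alpha$-rich algebra. All other stages are trivial. Let $G$ be generic. By Fact \ref{gitikfact}, $\kappa$ is inaccessible in $V[G]$.

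Take $L,D,I,a_i,d_i$ as in the definition, and assume first that $L$ is $\kappa$-rich. Choose a name $\dot L$ for $L$ that is forced to be $\kappa$-rich, a sufficiently large cardinal $\chi$, and a $\chi$-supercompact embedding $j:V\to M$ with $j(\ell)(\kappa)=(\dot L,\chi)$. Let $H$ be $L$-generic over $V[G]$, extend $G*H$ to a $j(\bb{P}_\kappa)$-generic $G^*$, and lift to $j:V[G]\to M[G^*]$. The restrictions of $j$ to $I$ and $D$ belong to $M[G^*]$.

Let $F=\{i\mid a_i\in H\}$. In $M[G^*]$, $j``F$ is a directed subset of $j(I)$ of size less than $j(\kappa)$, so $\bigwedge_{i\in F}j(d_i)\ne0$. As $j(D)$ is $j(\kappa)$-mild, some nonzero $m$ below this meet decides $j(d)$ for all $d\in D$. Then $U=\{d\in D\mid m\le j(d)\}$ is an ultrafilter that contains $d_i$ for $i\in F$ and is closed under meets of sequences from $V[G]$ of length $<\kappa$. The next nontrivial stage of $j(\bb{P}_\kappa)$ after $\kappa$ is above $\chi$, so $U\in V[G*H]$. Since $H$ was arbitrary, there is an $L$-name $\dot U$ for such an ultrafilter. Put $h(d)=\bv{d\in\dot U}$.

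The case $L=\{0,1\}$, $|I|=1$ shows that every $\kappa$-mild algebra in $V[G]$ is $\kappa$-rich. The extra assumption on $L$ is therefore always satisfied.
\end{proof}

\begin{lemma}\label{extpres}
$\Ext(\kappa)$ is preserved by $\kappa$-directed closed forcing.
\end{lemma}

\begin{proof}
Let $\bb{R}$ be $\kappa$-directed closed, and let $\dot L,\dot D,\dot I,\dot a_i,\dot d_i$ be forced to satisfy the hypotheses of $\Ext(\kappa)$. To each $(r,\tau)\in\bb{R}*\dot I$ attach $(r,\dot a_\tau)\in\ro(\bb{R})*\dot L$ and $(r,\dot d_\tau)\in\ro(\bb{R})*\dot D$. Both algebras are $\kappa$-mild, and (a) holds. If $J\subseteq\bb{R}*\dot I$ is directed and $|J|<\kappa$, then its first coordinates have a lower bound, which forces that its second coordinates form a directed set. This gives (b).

The resulting homomorphism $h$ satisfies $h(r)\ge\bigvee_\tau(r,\dot a_\tau)=r$ for $r\in\bb{R}$, so it fixes $\ro(\bb{R})$. It therefore induces a homomorphism $D\to L$ in $V^{\bb{R}}$, which has the required properties.
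\end{proof}

From now on, $\kappa<\lambda$ are respectively supercompact and weakly compact in a model $V_0$. Let $V_1$ be the extension given by Proposition \ref{extcon}. There $\lambda$ is still weakly compact. Let $V$ be the extension of $V_1$ by the reverse Easton iteration $\bb{H}$ of $\Add(\delta,1)$ over all inaccessible $\delta\in(\kappa,\lambda)$. By Lemma \ref{extpres}, $\Ext(\kappa)$ holds in $V$. The following two posets are always computed in $V$.

\begin{definition}
$\bb{Q}$ consists of all $q=\langle\mathcal{C}_{\alpha,k}\mid\alpha\le\gamma^q\text{ a limit},\ k<\omega\rangle$, where $\gamma^q<\lambda$ is a limit ordinal, such that:
\begin{enumerate}
\item $\mathcal{C}_{\alpha,k}$ is a set of at most two clubs in $\alpha$;
\item for each $\alpha$, some $\mathcal{C}_{\alpha,k}$ is nonempty;
\item if $C\in\mathcal{C}_{\beta,k}$ and $\alpha\in\acc(C)$, then $C\cap\alpha\in\mathcal{C}_{\alpha,k}$.
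\end{enumerate}
It is ordered by end-extension. In $V^{\bb{Q}}$, let $\bb{T}_k=\bigcup_{\alpha<\lambda}\mathcal{C}_{\alpha,k}$, also ordered by end-extension.
\end{definition}

\begin{definition}
$\bb{B}$ consists of all partial functions $p$ on $\lambda$ such that each $p(\gamma)$ is a finite sequence from $[\gamma]^{<\kappa}$, and $\dom(p)\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta\in(\kappa,\lambda]$. It is ordered by reverse inclusion.
\end{definition}

$\bb{B}$ is $\kappa$-directed closed. By the usual pressing-down argument, its finite powers, restricted to the coordinates below $\delta$, are $\delta$-c.c.\ whenever $\delta\in(\kappa,\lambda]$ is Mahlo. Let $W$ be an extension of $V$ by $\bb{Q}$. We write $W_n$ for an extension of $W$ by $\bb{B}^n$.

Recall that $Z\subseteq\lambda$ is \emph{$\Pi^1_1$-indescribable} if every $\Pi^1_1$ sentence true in a structure $(V_\lambda,\in,X)$ is true in $(V_\delta,\in,X\cap V_\delta)$ for some $\delta\in Z$. Let $Z_k$ be the set of limit $\delta<\lambda$ such that $\mathcal{C}_{\delta,m}=\emptyset$ for all $m\ne k$.

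\begin{lemma}\label{ground}
Let $n,k<\omega$ and $l\in\{1,2\}$, and let $W^*$ be an extension of $W_n$ by $\bb{T}_k^l$.
\begin{enumerate}
\item The order types of the elements of $\bb{T}_k$ are unbounded in $\lambda$.
\item $W_n$ and $W^*$ have the same sequences of ordinals of length $<\lambda$. In both, $\lambda$ is Mahlo and $V_\lambda$ satisfies $\Ext(\kappa)$.
\item In $W^*$, $Z_k$ is $\Pi^1_1$-indescribable. In particular, $\lambda$ is weakly compact there.
\end{enumerate}
\end{lemma}

\begin{proof}
As with the threading forcings of \cite{cfm}, consider the conditions $(q,\langle t_s\mid s<l\rangle)$ in $\bb{Q}*\dot{\bb{T}}_k^l$ with all $t_s\in\mathcal{C}_{\gamma^q,k}$. They are dense: decide the $t_s$, and then put the sets $t_s\cup\{\sup t_s\}\cup(\gamma^q,\gamma^q+\omega)$ into $\mathcal{C}_{\gamma^q+\omega,k}$. They form a $\lambda$-closed poset: at a limit with supremum $\gamma$, put the $l$ unions of the clubs into $\mathcal{C}_{\gamma,k}$ and leave $\mathcal{C}_{\gamma,m}$ empty for $m\neq k$. So $\bb{Q}*\dot{\bb{T}}_k^l$ is equivalent to $\Add(\lambda,1)$. Let $g$ be its generic. In $V[g]$, $\lambda$ is Mahlo and the generic clubs have order type $\lambda$, which gives (1). By Easton's lemma, $W^*$ has the same sequences of length $<\lambda$ as $V^{\bb{B}^n}$. Now (2) follows from Lemma \ref{extpres} and the $\lambda$-c.c.\ of $\bb{B}^n$.

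For (3), let $X\subseteq V_\lambda$ in $W^*$. In $V_1$, take transitive models $M,N$ of size $\lambda$, closed under sequences of length $<\lambda$, and an elementary $i:M\to N$ with critical point $\lambda$, such that $M$ contains $V_\lambda$, the forcing, and a name for $X$. We lift $i$ in three steps. At each step, a generic for a $\lambda$-closed poset is built in $V[g]$ by meeting $\lambda$ dense sets.

First, use $g$ at stage $\lambda$ of $i(\bb{H})$, and build a generic for the tail. Next, apply the limit construction above to $g$, with $\gamma=\lambda$. This gives a master condition in $i(\bb{Q}*\dot{\bb{T}}_k^l)$, and we build a generic below it. Finally, $i(\bb{B}^n)$ is the product of $\bb{B}^n$ with a $\lambda$-closed poset. Build a generic for the second factor, and use the given generic, which is generic over $V[g]$, for the first.

For the lifted embedding, $\lambda\in i(Z_k)$ and $i(X)\cap V_\lambda=X$. A $\Pi^1_1$ sentence true of $(V_\lambda,\in,X)$ in $W^*$ is also true of it in the target model. By elementarity it reflects to some $\delta\in Z_k$ in the domain model, which contains the $V_\lambda$ of $W^*$ and so is correct about this.
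\end{proof}

\section{Conditional ultrafilters}\label{ultraSect}

In this section we construct one step of the final forcing. Fix $n<\omega$ and work in $W_n$. For limit $\gamma<\lambda$, let $\mathcal{T}_\gamma=\bigcup_{k\le n}\mathcal{C}_{\gamma,k}$, and fix an enumeration of this finite set. Let $\mathcal{T}=\bigcup_\gamma\mathcal{T}_\gamma$.

Let $\bb{D}=\bb{B}\times\Coll(\kappa,<\lambda)$. For $\gamma<\lambda$, let $\bb{D}_\gamma$ consist of the $(p,k)\in\bb{D}$ with $\dom(p)\subseteq\gamma+1$ and $k\in\Coll(\kappa,<\gamma)$. If $\gamma=0$, or $\gamma$ is a limit with $\mathcal{T}_\gamma=\emptyset$, we also require $\gamma\notin\dom(p)$. Put $D=\ro(\bb{D})$ and $D_\gamma=\ro(\bb{D}_\gamma)$. The $D_\gamma$ form a chain of $\kappa$-mild complete subalgebras of $D$, with $D_0=\{0,1\}$. Their union is $D$, by the $\lambda$-c.c.

If $C$ is the $s$-th element of $\mathcal{T}_\gamma$, let $x_C$ name the intersection of $\acc(C)$ with the $s$-th entry of the $\bb{B}$-generic value at $\gamma$, or $\emptyset$ if there is no such entry. Say that $C$ is \emph{correct at} $\xi\in\acc(C)$ if
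\[
x_C\cap(\xi+1)=x_{C\cap\xi}\cup\{\xi\}.
\]
For $\alpha\in\acc(C)$, write $C\cap\alpha\lhd C$ if $C$ is correct at $\alpha$ and at every limit point of $x_C$ in $(\alpha,\gamma)$. Directly from the definition, for $\alpha<\beta$ in $\acc(C)$,
\begin{equation}\label{tree}
\text{if }C\cap\beta\lhd C,\text{ then }\bigl(C\cap\alpha\lhd C\iff C\cap\alpha\lhd C\cap\beta\bigr).
\end{equation}

\begin{proposition}\label{ultra}
There are $\kappa$-complete homomorphisms $\pi_\epsilon:D\to D_\epsilon$, for $\epsilon<\lambda$, such that the following hold, where $U$ is the ultrafilter $\{a\mid\pi_0(a)=1\}$.
\begin{enumerate}
\item $\pi_\epsilon$ fixes $D_\epsilon$ pointwise, and $\pi_\epsilon\circ\pi_\delta=\pi_\epsilon$ for $\epsilon<\delta$.
\item If $C\in\mathcal{T}$, $\alpha\in\acc(C)$, and $\epsilon<\alpha$, then $\pi_\epsilon\bv{C\cap\alpha\lhd C}=1$.
\item For every $D$-name $\tau$ for an element of $(V_\lambda)^{W_n}$, there is a $\bb{B}$-name $\tau'$ with $\bv{\tau=\tau'}\in U$.
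\end{enumerate}
\end{proposition}

\begin{proof}
By recursion on $\gamma<\lambda$, we define $\kappa$-complete retractions $\pi_{\gamma\epsilon}:D_\gamma\to D_\epsilon$, for $\epsilon\le\gamma$, that form an inverse system and satisfy (2) for $C\in\mathcal{T}_\gamma$. We then put $\pi_\epsilon=\bigcup_\gamma\pi_{\gamma\epsilon}$.

At stage $\gamma>0$, let $L$ be the inverse limit of the system below $\gamma$. By Lemma \ref{limit}, $L$ is $\kappa$-mild and has each $D_\epsilon$, $\epsilon<\gamma$, as a complete subalgebra. Using $\Ext(\kappa)$ in $V_\lambda$, we will find a $\kappa$-complete $h:D_\gamma\to L$ with $d\le h(d)$ for all $d\in\bigcup_{\epsilon<\gamma}\bb{D}_\epsilon$. Then $h$ fixes each $D_\epsilon$, and we put $\pi_{\gamma\epsilon}(a)=h(a)(\epsilon)$.

\emph{Successor stages.} It suffices to arrange (3) for names for ordinals below $\lambda$. By the $\lambda$-c.c., we can list these, up to equivalence, as $\langle\tau_\epsilon\mid\epsilon<\lambda\rangle$, where $\tau_\epsilon$ is a $D_\epsilon$-name for an ordinal $\le\epsilon$. If $\gamma=\epsilon+1$, then $L=D_\epsilon$. Let $I$ be the set of conditions in $\bb{D}_\epsilon$ that decide $\tau_\epsilon$. If $i\in I$ forces $\tau_\epsilon=\xi$, let $a_i=i$, and let $d_i$ extend $i$ by the value $\langle\{\xi\}\rangle$ at the coordinate $\gamma$ of $\bb{B}$. Both (a) and (b) are clear. The resulting $h$ gives the value $1$ to the statement that the $\bb{B}$-generic value at $\gamma$ is $\langle\{\tau_\epsilon\}\rangle$.

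\emph{Limit stages.} Let $\mathcal{U}$ be the set of $C\in\mathcal{T}_\gamma$ with $\acc(C)$ unbounded in $\gamma$. Let $\mathcal{V}$ be the set of $C\in\mathcal{T}_\gamma$ for which $\acc(C)$ has a maximum $\beta_C$. Nothing is required of the other elements of $\mathcal{T}_\gamma$. Fix $\epsilon_0<\gamma$ above all the $\beta_C$ and such that the sets $C\cap\epsilon_0$, $C\in\mathcal{U}$, are distinct.

For $C\in\mathcal{U}$, $\alpha\in\acc(C)$, and $\epsilon<\gamma$, put
\[
a_{C,\alpha}(\epsilon)=\pi_{\beta\epsilon}\bv{C\cap\alpha\lhd C\cap\beta},
\]
where $\beta\in\acc(C)$ is above $\alpha$ and $\epsilon$. By \eqref{tree} and the induction hypothesis, this does not depend on $\beta$. So $a_{C,\alpha}\in L$, and $a_{C,\alpha}(\epsilon)=1$ for $\epsilon<\alpha$. Also, \eqref{tree} gives $a_{C,\alpha}\wedge a_{C,\beta}\le\bv{C\cap\alpha\lhd C\cap\beta}$ for $\alpha<\beta$. Hence $L$ forces that the set of $\alpha$ with $a_{C,\alpha}\in\dot G$ is unbounded in $\gamma$, and that the corresponding sets $C\cap\alpha$ form a $\lhd$-chain.

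Let $I$ consist of the triples $i=(\epsilon,d,\langle\alpha_C\mid C\in\mathcal{U}\rangle)$ such that $\epsilon_0\le\epsilon<\gamma$, $d\in\bb{D}_\epsilon$, $\alpha_C\in\acc(C)\cap(\epsilon+1)$, and $d$ decides each $x_{C\cap\alpha_C}$. Let $i'<i$ if $\epsilon<\epsilon'$, $d'\le d$, and, for all $C\in\mathcal{U}$,
\[
\epsilon<\alpha'_C\quad\text{and}\quad d'\Vdash C\cap\alpha_C\lhd C\cap\alpha'_C.
\]
This is a strict partial order. Put
\[
a_i=d\wedge\bigwedge_{C\in\mathcal{U}}a_{C,\alpha_C},\qquad
d_i=d\wedge\bigwedge_{C\in\mathcal{U}}\bv{C\cap\alpha_C\lhd C}\wedge\bigwedge_{C\in\mathcal{V}}\bv{C\cap\beta_C\lhd C}.
\]
The previous paragraph gives (a).

For (b), let $J\subseteq I$ be directed with $|J|<\kappa$. Let $d^*$ be the union of the conditions occurring in $J$, extended at the coordinates $\beta_C$ so as to decide $x_{C\cap\beta_C}$ for $C\in\mathcal{V}$. For $C\in\mathcal{U}$, let $Y_C$ be the set of ordinals $\alpha_C$ occurring in $J$. By \eqref{tree}, $d^*$ forces that $\{C\cap\alpha\mid\alpha\in Y_C\}$ is a $\lhd$-chain. It also decides the set
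\[
y_C=\bigcup_{\alpha\in Y_C}\bigl(x_{C\cap\alpha}\cup\{\alpha\}\bigr),
\]
which has size less than $\kappa$. Let $\eta$ be the supremum of the ordinals $\epsilon$ occurring in $J$.

We extend $d^*$ at the coordinate $\gamma$. For $C\in\mathcal{V}$, set $x_C=x_{C\cap\beta_C}\cup\{\beta_C\}$. If $J$ has a least element or $\eta=\gamma$, set $x_C=y_C$ for $C\in\mathcal{U}$. Otherwise, $\epsilon_0<\eta<\gamma$, each $Y_C$ is an unbounded subset of $\eta$, and the coordinate $\eta$ of $\bb{B}$ is not used by $d^*$. In that case, set $x_C=y_C\cup\{\eta\}$ and $x_{C\cap\eta}=y_C$ for $C\in\mathcal{U}$. This is possible because the sets $C\cap\eta$ are distinct. In each case the resulting condition lies below $d_i$ for all $i\in J$.

Let $h$ be given by $\Ext(\kappa)$. Taking joins of the inequalities $a_i\le h(d_i)$, we obtain $d\le h(d)$ for $d\in\bigcup_{\epsilon<\gamma}\bb{D}_\epsilon$, as well as
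\[
a_{C,\alpha}\le h\bv{C\cap\alpha\lhd C}\ \ (C\in\mathcal{U}),\qquad h\bv{C\cap\beta_C\lhd C}=1\ \ (C\in\mathcal{V}).
\]
For $C\in\mathcal{U}$, this gives (2) at once. For $C\in\mathcal{V}$, it gives (2) by \eqref{tree} and the induction hypothesis at $\beta_C$.
\end{proof}

Fix such maps. Let $N$ be the Boolean ultrapower consisting of all $D$-names modulo $U$ (see \cite{hs}). It satisfies \L o\'{s}'s theorem. Since $U$ is $\kappa$-complete, $N$ is well-founded, so we take it to be transitive and write $[\tau]$ for the set represented by $\tau$. For the same reason, $[\check x]=x$ for $x\in V_\kappa$, and $N$ is closed under sequences of length $<\kappa$.

\begin{lemma}\label{target}
$[\check\kappa]=\lambda$.
\end{lemma}

\begin{proof}
Let $C\in\mathcal{T}$. By Proposition \ref{ultra}(2), $\bv{\alpha\in x_C}\in U$ for all $\alpha\in\acc(C)$. So the names for the order types of the sets $x_C\cap\alpha$, $\alpha\in\acc(C)$, represent a strictly increasing sequence below $[\check\kappa]$. By Lemma \ref{ground}(1), $[\check\kappa]\ge\lambda$.

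Now let $\tau$ be a name for an ordinal below $\kappa$, say a $D_\epsilon$-name, and let $\rho$ be a $D$-name for an ordinal $\le\tau$. For each $\eta<\kappa$, $\kappa$-completeness gives $\bv{\tau=\eta}\le\bigvee_{\xi\le\eta}\pi_\epsilon\bv{\rho=\xi}$. So there is a $D_\epsilon$-name $\rho'$ with $\bv{\rho'=\xi}=\pi_\epsilon\bv{\rho=\xi}$ for $\xi<\kappa$. Then $\pi_\epsilon\bv{\rho=\rho'}=1$, and hence $[\rho]=[\rho']$. There are fewer than $\lambda$ such names $\rho'$, so $[\tau]<\lambda$.
\end{proof}

Suppose that we are also given $\omega_1=\nu_0<\nu_1<\dots<\nu_n<\kappa$, with $\nu_i$ inaccessible for $i>0$. As $\kappa$ is inaccessible in $N$, Proposition \ref{ultra}(3) provides a $\bb{B}$-name $\dot\nu$ for an inaccessible cardinal in $(\nu_n,\kappa)$ such that $[\dot\nu]=\kappa$. Define
\begin{align*}
\bb{K}^-&=\textstyle\prod_{i<n}\Coll(\nu_i,<\nu_{i+1}),\\
\bb{K}&=\bb{K}^-\times\Coll(\nu_n,<\kappa)\times\Coll(\kappa,<\lambda),\\
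\dot{\bb{S}}&=\bb{K}^-\times\Coll(\nu_n,<\dot\nu)\times\Coll(\dot\nu,<\kappa),\\
\dot{\bb{K}}^+&=\dot{\bb{S}}\times\Coll(\kappa,<\lambda),
\end{align*}
and let $E=\ro(\bb{D}*\dot{\bb{S}})=\ro(\bb{B}*\dot{\bb{K}}^+)$. By Lemma \ref{target} and the closure of $N$, we have $[\dot{\bb{S}}]=\bb{K}$. We regard each $a\in E$ as a $D$-name for a regular open subset of $\dot{\bb{S}}$. Then $\sigma(a)=[a]$ is a regular open subset of $\bb{K}$. By \L o\'{s}'s theorem,
\[
\sigma:E\to\ro(\bb{K})
\]
is a $\kappa$-complete homomorphism that fixes $\ro(\bb{K}^-)$ pointwise.

\begin{lemma}\label{guide}
\begin{enumerate}
\item Every $c\in\bb{K}$ equals $\sigma(1,\dot q)$ for some $\bb{B}$-name $\dot q$ for a condition in $\dot{\bb{K}}^+$.
\item If $\dot O$ is a $\bb{B}$-name for a dense open subset of $\dot{\bb{K}}^+$, then densely many $c\in\bb{K}$ equal $\sigma(1,\dot q)$ for some $\bb{B}$-name $\dot q$ for an element of $\dot O$.
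\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot K$ name the generic for the factor $\Coll(\kappa,<\lambda)$ of $\bb{D}$. If $\dot q=(\dot s,\dot k)$ and $\bv{\dot k\in\dot K}\in U$, then $\sigma(1,\dot q)=[\dot s]$. Given $c$, choose a name $\dot c$ for an element of $\dot{\bb{S}}$ with $[\dot c]=c$. By Proposition \ref{ultra}(3), we may take $\dot c$ to be a $\bb{B}$-name. Then $\dot q=(\dot c,\emptyset)$ proves (1).

For (2), since $\dot K$ is generic over the extension by $\bb{B}$, there is a $D$-name $(\dot s,\dot k)$ for an element of $\dot O$ with $\dot s\le\dot c$ and $\dot k\in\dot K$. It agrees modulo $U$ with a $\bb{B}$-name $\dot q$. After changing $\dot q$ on $\bv{\dot q\notin\dot O}$, which is not in $U$, we may assume that it is forced to be in $\dot O$. Then $\sigma(1,\dot q)=[\dot s]\le c$.
\end{proof}

\section{Preserving and lifting branches}\label{presSect}

The first lemma is a variant of Neeman's branch lemma \cite[Lemma 3.3 and Remark 3.4]{neeman}, with two copies of the forcing in place of $\theta^+$ copies.

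\begin{lemma}\label{pres}
Let $R$ be a system on $\lambda\times\theta$, with $\theta^+<\lambda$. Suppose that $\bb{R}$ forces the existence of a full set of branches, and that $\bb{R}\times\bb{R}$ adds no $\theta^+$-sequences of ordinals. Then $R$ has a cofinal branch.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\bb{R}$ is separative and that the branches $\dot b_\xi$, $\xi<\theta$, are downward closed. Let $G_0\times G_1$ be generic. If $\dot b_\xi^{G_0}\cap\dot b_\xi^{G_1}$ were cofinal, the two branches would be equal and would lie in the ground model. So these $\theta$ intersections are bounded, and they have a common bound. Say that $(v,w)$ is \emph{separated at $\alpha$} if it forces them all to lie below level $\alpha$. Densely many pairs are separated at some $\alpha<\lambda$.

Let $G$ be $\bb{R}$-generic. Recursively choose a decreasing sequence $\langle w_i\mid i<\theta^+\rangle$ from $G$, conditions $v_i\le w_i$, and ordinals $\alpha_i<\lambda$ such that $(v_i,w_{i+1})$ is separated at $\alpha_i$. Successor steps are possible by genericity. At a limit step, the sequence so far is in the ground model, so it has a lower bound in $G$.

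The whole construction belongs to the ground model. Choose $\alpha<\lambda$ above all the $\alpha_i$. For $i<j$ we have $v_j\le w_{i+1}$, so $(v_i,v_j)$ is separated at $\alpha$. Extend each $v_i$ to force $z_i\in\dot b_{\xi_i}$ for some $\xi_i<\theta$ and some $z_i$ of level $\alpha$. Two of the pairs $(z_i,\xi_i)$ are equal, which contradicts separation.
\end{proof}

For the rest of this section, we work in $W_n$ with the notation of Section \ref{ultraSect}, and we put $\bb{T}=\bb{T}_{n+1}$.

\begin{lemma}\label{stem}
If $\theta<\nu_n$, then $\bb{K}$ forces that every system on $\lambda\times\theta$ has a cofinal branch.
\end{lemma}

\begin{proof}
Let $g$ be $\bb{K}$-generic, and let $R\in W_n[g]$ be such a system. Let $\bb{R}=\bb{T}\times\Coll(\kappa,[\lambda,\lambda^+))$, computed in $W_n$. Over $W_n$, the poset $\bb{R}^2\times\Coll(\kappa,<\lambda)$ adds no sequences of length $<\kappa$, and $\bb{K}^-\times\Coll(\nu_n,<\kappa)$ is $\kappa$-c.c.\ in its extension. By Easton's lemma, $\bb{R}^2$ adds no sequences of length $<\kappa$ to $W_n[g]$. In that model $\theta^+<\kappa$.

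Let $t\times h$ be $\bb{R}$-generic over $W_n[g]$. As $\lambda$ is weakly compact in $W_n[t]$, that model contains an embedding $i:M\to M'$ as in the proof of Lemma \ref{ground}, with a name for $R$ in $M$. We have $i(\bb{K})=\bb{K}\times\Coll(\kappa,[\lambda,i(\lambda)))$, so $i$ lifts to $M[g]$ by means of $h$. The sets of $i(R)$-predecessors of the points $(\lambda,\xi)$, $\xi<\theta$, form a full set of branches of $R$. Now apply Lemma \ref{pres} in $W_n[g]$.
\end{proof}

The next lemma is the purpose of the maps $\pi_\delta$.

\begin{lemma}\label{lift}
Let $\theta<\kappa$, and let $\dot R$ be an $E$-name for a system on $\lambda\times\theta$. Suppose that $c\in\bb{K}$ forces $\dot b$ to be a downward closed cofinal branch of $\sigma(\dot R)$. Then there are $c'\le c$ and an $E$-name $\dot b'$ for a downward closed branch of $\dot R$ such that $c'\Vdash\sigma(\dot b')=\dot b$.
\end{lemma}

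\begin{proof}
Call $(c',\langle a_x\mid x\in\lambda\times\theta\rangle)$ a \emph{lift} if $c'\le c$, each $a_x$ is in $E$, and:
\begin{enumerate}
\item[(i)] $a_x\wedge a_y\le\bv{x\text{ and }y\text{ are }\dot R\text{-comparable}}$;
\item[(ii)] $r\le\sigma(a_x)$ whenever $r\le c'$ forces $x\in\dot b$.
\end{enumerate}
It suffices to find a lift. Indeed, let $\dot b'$ name the downward closure of $\{x\mid a_x\in\dot G\}$. Then $c'$ forces that $\sigma(\dot b')$ is a branch containing $\dot b$, and Remark \ref{branchrem} applies.

Forcing with $\bb{T}$ or $\bb{T}^2$ does not change $V_\lambda$ and keeps $\lambda$ Mahlo. So $D$, $E$, and $\ro(\bb{K})$ remain complete and $\lambda$-c.c., and our maps retain their properties.

\begin{claim}
$\bb{T}$ forces that there is a lift.
\end{claim}

\begin{proof}
Work in an extension by $\bb{T}$, and suppose that there is none. Code the elements of $D$ and $E$ by antichains, which belong to $V_\lambda$. The nonexistence of a lift is then a $\Pi^1_1$ statement about $V_\lambda$, expanded by predicates for the objects under discussion. By Lemma \ref{ground}(3), it reflects to an elementary substructure $V_\delta$, where $\delta>\kappa$ is Mahlo and $\mathcal{T}_\delta=\emptyset$.

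Thus $\bb{D}\cap V_\delta=\bb{D}_\delta$, and this poset is $\delta$-c.c. By elementarity, $c\in V_\delta$ and $\dot\nu$ is a $D_\delta$-name. The elements of $D$ and $E$ that are coded in $V_\delta$ are exactly those of $D_\delta$ and $E_\delta=\ro(\bb{D}_\delta*\dot{\bb{S}})$. Also, $\bv{x\mathrel{\dot R}y}\in E_\delta$ for $x,y\in\delta\times\theta$, and
\begin{equation}\label{small}
\bb{K}\cap V_\delta=\{[\dot s]\mid\dot s\text{ is a }D_\delta\text{-name for an element of }\dot{\bb{S}}\}.
\end{equation}
We reach a contradiction by finding a lift in the sense of $V_\delta$.

Choose $c^*\le c$ and $z$ of level at least $\delta$ such that $c^*\Vdash z\in\dot b$. Write $c^*=c_0\wedge c_1$, where $c_0\in\bb{K}\cap V_\delta$ and $c_1\in\Coll(\kappa,[\delta,\lambda))$. Then $c_0\le c$. Let $\dot c_1$ be a $D$-name for an element of $\dot{\bb{S}}$ with $[\dot c_1]=c_1$, and put
\[
e=\bigwedge_{s\in V_\kappa}\pi_\delta\bv{\text{if }s\in\dot{\bb{S}},\text{ then }s\text{ is compatible with }\dot c_1}\in D_\delta.
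\]
By mixing, there is a $D_\delta$-name $\dot s$ for an element of $\dot{\bb{S}}$ with $\neg e\le\pi_\delta\bv{\dot s\perp\dot c_1}$. By \eqref{small}, $[\dot s]$ is compatible with $c_1$. Since $\pi_0=\pi_0\circ\pi_\delta$, it follows that $e\in U$.

For $x\in\delta\times\theta$, let $u_x=\bv{x\mathrel{\dot R}z}\in E$, and define
\[
a_x=\bigvee\bigl\{(d,\check s)\in\bb{D}_\delta*\dot{\bb{S}}\bigm| d\le e\wedge\pi_\delta\bv{s\wedge\dot c_1\in u_x}\bigr\}\in E_\delta.
\]
Here the formula $s\wedge\dot c_1\in u_x$ includes the assertion that $s$ and $\dot c_1$ are compatible.

To check (i), let $w=\bv{x\text{ and }y\text{ are incomparable}}\in E_\delta$, and suppose that $a_x\wedge a_y\wedge w\ne0$. Choose $(d,\check s)\in\bb{D}_\delta*\dot{\bb{S}}$ below $w$ and below a term of each of the joins defining $a_x$ and $a_y$. Since $d\le e$ and $u_x,u_y,w$ name open sets,
\[
d\le\pi_\delta\bv{s\wedge\dot c_1\in u_x\cap u_y\cap w}.
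\]
But $u_x\wedge u_y\wedge w=0$, because two predecessors of $z$ are comparable. This is a contradiction.

To check (ii), suppose that $r\le c_0$ lies in $V_\delta$ and forces $x\in\dot b$. Write $r=[\dot r]$ as in \eqref{small}. The condition $r\wedge c_1$ forces $x,z\in\dot b$, so it lies below $\sigma(u_x)$. That is, $\bv{\dot r\wedge\dot c_1\in u_x}\in U$. Hence $d=e\wedge\pi_\delta\bv{\dot r\wedge\dot c_1\in u_x}$ is in $U$. Since $\pi_\delta$ fixes each $\bv{\dot r=s}$, we have $d\wedge\bv{\dot r=s}\le e\wedge\pi_\delta\bv{s\wedge\dot c_1\in u_x}$. Therefore $d\le\bv{\dot r\in a_x}$, and $r\le\sigma(a_x)$. So $(c_0,\langle a_x\rangle)$ is a lift in the sense of $V_\delta$.
\end{proof}

Choose $c'$ and a condition in $\bb{T}$ forcing that some lift has first coordinate $c'$. Let $t_0$ and $t_1$ be mutually generic filters containing this condition. In $W_n[t_i]$, let $\dot b_i$ be the name for a downward closed branch obtained from such a lift. In $W_n[t_0\times t_1]$, let $f=\bv{\dot b_0\cap\dot b_1\text{ is cofinal}}\in E$. By Lemma \ref{cofinal}, $c'\le\sigma(f)$, and by Remark \ref{branchrem}, $f\le\bv{\dot b_0=\dot b_1}$. The function
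\[
x\mapsto f\wedge\bv{x\in\dot b_0}=f\wedge\bv{x\in\dot b_1}
\]
thus lies in $W_n[t_0]\cap W_n[t_1]=W_n$. Together with $c'$, it forms a lift.
\end{proof}

\section{Square and the narrow system property at $\aleph_{\omega+1}$}\label{mainSect}

\begin{theorem}\label{main}
Suppose that $\kappa$ is supercompact and $\lambda>\kappa$ is weakly compact. Then there is a forcing extension in which $\kappa=\aleph_\omega$, $\lambda=\aleph_{\omega+1}$, and both $\square_{\aleph_\omega,\omega}$ and $NSP(\aleph_{\omega+1})$ hold.
\end{theorem}

\begin{proof}
Work in the model $W$ of Section \ref{prepSect}. Let $\nu_0=\omega_1$. By recursion on $n$, choose $\bb{B}^n$-names for the objects that Section \ref{ultraSect} constructs in $W_n$, and mark these objects with the index $n$. The name $\dot\nu$ obtained at step $n$ gives a $\bb{B}^{n+1}$-name $\dot\nu_{n+1}$, which is used at the next step. Thus $\dot{\bb{K}}_n^+=\dot{\bb{K}}_{n+1}$. Put
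\[
A_n=\ro(\bb{B}^n*\dot{\bb{K}}_n),\qquad A_n^-=\ro(\bb{B}^n*\dot{\bb{K}}_n^-).
\]
Then $A_{n+1}=\ro(\bb{B}^n)*\dot E_n$, so the name for $\sigma$ induces a $\kappa$-complete homomorphism $\sigma_n:A_{n+1}\to A_n$ that fixes $A_n^-$. Let $\sigma_{nm}:A_n\to A_m$, for $m\le n$, be the compositions, and let $P$ be the inverse limit. By Lemma \ref{limit}, $P$ is complete and each $A_n^-$ is a complete subalgebra of $P$.

Each $A_n$ is $\lambda$-c.c. Given $\lambda$ nonzero elements of $P$, there is an $n$ at which $\lambda$ of them are nonzero, and two of these are compatible. So $P$ is $\lambda$-c.c. Let $G$ be $P$-generic over $W$. We show that $W[G]$ is the required model.

\begin{claim}\label{eventually}
Let $k<\omega$, and let $\langle e_n\mid n\ge k\rangle\in W$, where $e_n\in\ro(\bb{B}^{n+1})$ is forced by $\bb{B}^n$ to belong to $U_n$. Then $e_n\in G$ for all large $n$.
\end{claim}

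\begin{proof}
We have $\sigma_n(e_n)=1$, so $e_n(m)=1$ for $m\le n$. Given $p\ne0$, choose $m\ge k$ with $p(m)\ne0$. The $m$-th coordinate of $p\wedge\bigwedge_{n\ge m}e_n$ is $p(m)$, so this element is nonzero.
\end{proof}

Let $\theta<\kappa$. Since $\dot\nu_m$ represents $\kappa$ at step $m-1$, we have $\sigma_{m-1}\bv{\dot\nu_m>\theta}=1$. So $\sup_m\nu_m=\kappa$ in $W[G]$, and
\begin{equation}\label{large}
\text{if }p\in P\text{ is nonzero, then }p(m)\wedge\bv{\dot\nu_m>\theta}\ne0\text{ for all large }m.
\end{equation}

\begin{claim}
In $W[G]$, $\kappa=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$.
\end{claim}

\begin{proof}
Let $\dot X$ be a $P$-name for a subset of some $\theta<\kappa$, let $p\ne0$, and take $m$ as in \eqref{large}. Let $\dot X_m$ be the image of $\dot X$ under the $m$-th coordinate map. Below $\bv{\dot\nu_m>\theta}$, Easton's lemma shows that $\dot X_m$ lies in the extension by $A_m^-$. So $p(m)\wedge\bv{\dot X_m=\dot Y}\ne0$ for some $A_m^-$-name $\dot Y$ for a subset of $\theta$. By $\kappa$-completeness, this is the $m$-th coordinate of $p\wedge\bv{\dot X=\dot Y}$. Thus every bounded subset of $\kappa$ in $W[G]$ lies in some $W[G\cap A_m^-]$. In that model $\nu_n=\aleph_{n+1}$ for $n\le m$. Hence $\kappa=\aleph_\omega$ in $W[G]$.

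For $C\in\bb{T}_k$ and $n\ge k$, let $x_C^n$ be the set $x_C$ added at step $n$. It belongs to $W$ and has size less than $\kappa$ there. By Proposition \ref{ultra}(2) and Claim \ref{eventually},
\begin{equation}\label{cover}
\acc(C)=\bigcup_{n\ge k}x^n_C.
\end{equation}
By Lemma \ref{ground}(1), all cardinals in $(\kappa,\lambda)$ are therefore collapsed. The chain condition preserves $\lambda$.
\end{proof}

The square sequence is a union of countably many partial squares, as in the analysis of Prikry forcing by Cummings and Schimmerling \cite{cs}.

\begin{claim}
$\square_{\kappa,\omega}$ holds in $W[G]$.
\end{claim}

\begin{proof}
For limit $\gamma<\lambda$, let $\mathcal{S}_\gamma$ consist of the sets $x^n_C$, for $k\le n<\omega$ and $C\in\mathcal{C}_{\gamma,k}$, such that $x_C^n$ is unbounded in $\gamma$ and, at step $n$, $C$ is correct at every limit point of $x_C^n$ below $\gamma$. This is a countable set of clubs of order type less than $\kappa$. If $x_C^n$ is as described and $\xi\in\acc(x^n_C)$, then $x_C^n\cap\xi=x^n_{C\cap\xi}\in\mathcal{S}_\xi$.

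Suppose that $\gamma$ has uncountable cofinality in $W[G]$, and choose $k$ and $C\in\mathcal{C}_{\gamma,k}$. By \eqref{cover}, $\cf^W(\gamma)<\kappa$. In $W$, take a cofinal $Y\subseteq\acc(C)$ of size less than $\kappa$ that contains $\min(\acc(C))$. By Proposition \ref{ultra}(2), the $\kappa$-completeness of the $U_n$, and Claim \ref{eventually}, there is a step $n\ge k$ at which $C\cap\alpha\lhd C$ for all $\alpha\in Y$. Then $x^n_C\in\mathcal{S}_\gamma$. So $\mathcal{S}_\gamma$ can be empty only if $\cf(\gamma)=\omega$, and in that case we add to it one cofinal set of order type $\omega$.
\end{proof}

We return to $W$ for the proof of the narrow system property.

\begin{claim}\label{dense}
Let $m\le n$, let $a\in A_m$ be nonzero, and let $\dot O$ be a $\bb{B}^n$-name for a dense open subset of $\dot{\bb{K}}_n$. Then there are $s\in P$ and a $\bb{B}^n$-name $\dot q$ for an element of $\dot O$ such that $s(n)=(1,\dot q)$ and $s(m)\wedge a\ne0$.
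\end{claim}

\begin{proof}
By repeated use of Lemma \ref{guide}(1), every $(1,\dot q)\in A_n$ is the $n$-th coordinate of an element of $P$. So it suffices to find $\dot q$ with $\sigma_{nm}(1,\dot q)\wedge a\ne0$. This is immediate if $n=m$.

If $n>m$, let $\dot O'$ name the set of $c\in\dot{\bb{K}}_{n-1}$ that lie below $\sigma(1,\dot q)$ for some $\bb{B}$-name $\dot q$ for an element of $\dot O$. By Lemma \ref{guide}(2), it is dense and open. By induction, there is a name $\dot q'$ for an element of $\dot O'$ with $\sigma_{n-1,m}(1,\dot q')\wedge a\ne0$. The maximal principle now gives $\dot q$ with $(1,\dot q')\le\sigma_{n-1}(1,\dot q)$.
\end{proof}

Let $\theta<\kappa$, let $\dot R$ be a $P$-name for a system on $\lambda\times\theta$, and let $p\in P$ be nonzero. We find a nonzero element below $p$ forcing that $\dot R$ has a cofinal branch. Let $\dot R_n$ be the image of $\dot R$ under the $n$-th coordinate map. It is an $A_n$-name for a system, and $\sigma_n(\dot R_{n+1})=\dot R_n$. Take $m$ as in \eqref{large}.

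For $n\ge m$, we choose $A_n$-names $\dot b_n$ for downward closed branches of $\dot R_n$, elements $s_n\in P$, and conditions $r_n\in\bb{B}^m*\dot{\bb{K}}_m$. Writing $f_n=\bv{\dot b_n\text{ is cofinal}}$, we require:
\begin{enumerate}
\item[(A)] $r_n\le p(m)\wedge\sigma_{nm}(f_n)$ and $r_{n+1}\le r_n\wedge s_n(m)$;
\item[(B)] $s_n(n)\le f_n\wedge\bv{\sigma_n(\dot b_{n+1})=\dot b_n}$.
\end{enumerate}
To start, take $r_m\le p(m)\wedge\bv{\dot\nu_m>\theta}$, and obtain $\dot b_m$ from Lemma \ref{stem}.

Suppose that $\dot b_n$ and $r_n$ are given. In $W_n$, let $O$ be the set of $c\in\bb{K}_n$ such that either $c$ forces that $\dot b_n$ is not cofinal, or $c$ forces that $\dot b_n$ is cofinal and equal to $\sigma(\dot b')$ for some fixed $E_n$-name $\dot b'$ for a downward closed branch of $\dot R_{n+1}$. By Lemma \ref{lift}, $O$ is dense and open. Apply Claim \ref{dense} with $a=r_n$ to get $s$ and $\dot q$. Let $e\in\ro(\bb{B}^n)$ be the value of the statement that $\dot q$ satisfies the second alternative, and put $s_n=s\wedge e$. Then $s_n(n)=s(n)\wedge f_n$, and the maximal principle gives $\dot b_{n+1}$ satisfying (B).

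Since $r_n\le\sigma_{nm}(f_n)$, we have $r_n\wedge s_n(m)=r_n\wedge s(m)\ne0$. Choose $r_{n+1}$ below this element. By (B) and Lemma \ref{cofinal}, $s_n(n)\le\sigma_n(f_{n+1})$. So $r_{n+1}\le\sigma_{n+1,m}(f_{n+1})$, and the recursion continues.

Let $p^*=p\wedge\bigwedge_{n\ge m}s_n$. As $\bb{B}^m*\dot{\bb{K}}_m$ is countably closed, the $r_n$ have a lower bound, so $p^*(m)\ne0$. For $x\in\lambda\times\theta$ and $n\ge m$, put
\[
u_x(n)=p^*(n)\wedge\bv{x\in\dot b_n}.
\]
By (B), $\sigma_n(u_x(n+1))=u_x(n)$, so this defines an element $u_x\le p$ of $P$. Let $\dot b$ be the $P$-name with $\bv{x\in\dot b}=u_x$. The inequality $u_x\wedge u_y\le\bv{x\text{ and }y\text{ are }\dot R\text{-comparable}}$ holds at every coordinate $n\ge m$, so $\dot b$ is forced to be a branch of $\dot R$.

Finally, $p^*(m)\le f_m$, so $p^*(m)$ forces that the image of $\dot b$ in $A_m$ is cofinal. By Lemma \ref{cofinal}, the $m$-th coordinate of $\bv{\dot b\text{ is cofinal}}$ is at least $p^*(m)$. Thus $\bv{\dot b\text{ is cofinal}}$ is a nonzero element below $p$. Hence $NSP(\lambda)$ holds in $W[G]$.
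\end{proof}

\section{Open questions}

Our square sequence receives clubs from each of the $\omega$ steps of the forcing, so the proof does not give finite width.

\begin{question}
Does the hypothesis of Theorem \ref{main} suffice for $NSP(\aleph_{\omega+1})$ together with $\square_{\aleph_\omega,2}$?
\end{question}

We have treated only one singular cardinal, of countable cofinality, and have not reduced the hypothesis of the global result \cite[Theorem 5.2]{lh}.

\begin{question}
Can $NSP$ be obtained at all regular cardinals from finitely many supercompact cardinals?
\end{question}

We do not claim that our hypothesis is optimal. Blue, Larson, and Sargsyan \cite{bls} show that the failure of $\square_\mu$ for all uncountable $\mu$ is weaker than a Woodin limit of Woodin cardinals.

\begin{question}
Is the consistency strength of $NSP(\aleph_{\omega+1})$ below that of a supercompact cardinal?
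\end{question}

\end{document}
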